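\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[Time-periodic solutions in Anti-de Sitter: a short proof]{Time-periodic solutions and their Nekhoroshev stability in Anti-de Sitter: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Chatzikaleas and Smulevici: the existence of small time-periodic solutions to the cubic Klein-Gordon and co-rotational wave map equations on Anti-de Sitter space for all integer conformal masses, and the orbital stability of the Klein-Gordon solutions over exponentially long times for conformal masses from $2$ to $9$. For existence, a symmetry in time removes the low modes from the bifurcation equation, and non-degeneracy reduces to comparing the maximum of a weight with its mean. For stability, the required bound on the Fourier coefficients comes from one integration by parts. The proof uses no computer algebra and no abstract bifurcation or stability theorem.
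\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the pair of theorems in \cite{CS} on time-periodic non-linear waves in Anti-de Sitter space (AdS) and their stability over exponentially long times. We prove both by elementary means, after recalling where they come from.

\subsection{Instability and periodic solutions near AdS}
With reflecting boundary conditions, AdS is expected to be an unstable solution of the Einstein equations \cite{DH}. Bizo\'n and Rostworowski \cite{BR} found numerical evidence for this and attributed it to the complete resonance of the linear spectrum. Moschidis \cite{Mo} proved instability for the Einstein--massless Vlasov system. On the other hand, the computations of Maliborski and Rostworowski \cite{MR} indicate that time-periodic solutions bifurcate from single linear modes and are more stable than AdS itself.

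\subsection{Earlier work on toy models}
Rigorous results concern semi-linear equations on a fixed background. The conformal wave equation on $\bR\times\bS^3$ is treated in \cite{CS1}, by variational methods in \cite{BLS,Si}, and at large amplitude, with computer assistance, in \cite{FM}.

Massive fields and wave maps on AdS are treated by Chatzikaleas and Smulevici \cite{CS}, and we know of no other proof of their theorems. They apply the bifurcation theorem of Bambusi and Paleari \cite{BP} and the stability theorem of Bambusi and Nekhoroshev \cite{BN}. Each application requires infinitely many conditions on integrals of Jacobi polynomials. To verify them, they convert the integrals into hypergeometric sums, obtain a recurrence for each model from Zeilberger's algorithm, and determine the signs of the large polynomials that result.

\subsection{The present proof and its sources}
Two observations replace these computations. First, the periodic solution contains only odd multiples of its fundamental frequency. Existence therefore involves only modes of at least three times that frequency, and for those a trivial bound is enough. Second, the Klein-Gordon coefficients are the odd-indexed terms of a sequence of Gegenbauer integrals. The full sequence obeys a one-line recurrence which shows that it is monotone.

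The other ingredients are known. Spaces of functions with a shorter period are used to obtain multiplicity in \cite{BB,BLS}, and expansions in odd harmonics appear in \cite{FM}; here the symmetry is used to obtain non-degeneracy. The idea of proving monotonicity from a recurrence is in \cite{CS}, and recurrences for AdS mode couplings are derived from polynomial identities in \cite{CEV}. Up to normalization, our recurrence \eqref{eq:rec} is a special case of one that Brauchart and Grabner \cite{BG} found with Zeilberger's algorithm; we derive it by hand. The fixed point argument follows \cite{BP}. The stability argument follows \cite{BN} and rests on Neishtadt's averaging method \cite{Ne}, see also \cite{Po}. We prove what we need from these works, so that only textbook facts are quoted.

\section{Main results}\label{sec:main}

\subsection{The two models}
The Klein-Gordon model (KG) is the spherically symmetric equation $(\Box-\delta(\delta-3))\psi=c\psi^3$ on $(1+3)$-dimensional AdS, with $c>0$. In the compactified radial coordinate $x\in(0,\pi/2)$ it reads
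\[
-\partial_t^2\psi+\cot^2x\,\partial_x(\tan^2x\,\partial_x\psi)=\frac{\delta(\delta-3)\psi+c\psi^3}{\cos^2x},
\]
and we put $\psi=\epsilon c^{-1/2}\cos^\delta x\,\phi$. The wave map model (WM), on $(1+2)$-dimensional AdS, is
\[
-\partial_t^2\psi+\cot x\,\partial_x(\tan x\,\partial_x\psi)=\frac{g(\psi)g'(\psi)}{\sin^2x}.
\]
Here $g$ is smooth and odd, with $gg'=\delta^2\psi+c\psi^3+O(\psi^5)$ and $c>0$. The remainder is smooth and odd, so it has the form $\psi^5G(\psi^2)$ with $G$ smooth. We put $\psi=\epsilon c^{-1/2}\sin^\delta x\cos^2x\,\phi$.

Both substitutions encode the Dirichlet condition at $x=\pi/2$, and both lead to
\begin{equation}\label{eq:main}
\partial_t^2\phi+L\phi=-\epsilon^2W\phi^3+\epsilon^4E(\phi),\qquad
L\phi=-\varrho^{-1}\partial_x(\varrho\,\partial_x\phi)+\omega_0^2\phi,
\end{equation}
where $\varrho=\sin^{N_1-1}x\,\cos^{N_2-1}x$. With $z=\cos^2x$, the data are as follows.
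\[
\begin{array}{c|c|c|c|c|c}
&\text{conformal mass}&N_1&N_2&\omega_0&W\\ \hline
\text{KG}&\delta\in\{2,3,\dots\}&3&2\delta-1&\delta&z^{\delta-1}\\
\text{WM}&\delta\in\{1,2,\dots\}&2\delta+2&4&\delta+2&(1-z)^{\delta-1}z^2
\end{array}
\]
For KG we have $E=0$, and for WM
\[
E(\phi)=-c^{-2}(1-z)^{2\delta-1}z^4\phi^5\,G\big(\epsilon^2c^{-1}(1-z)^\delta z^2\phi^2\big).
\]
In both models $W$ is a polynomial in $z$ of degree $\omega_0-1$, and $E$ is smooth in $(z,\phi,\epsilon)$ and odd in $\phi$.

\subsection{Weighted Sobolev spaces}
Let $d\mu=\varrho\,dx$ and let $(\cdot|\cdot)$ be the inner product of $L^2=L^2(d\mu)$. The operator $L$ has an orthonormal eigenbasis $(e_m)_{m\ge0}$ with eigenvalues $\omega_m^2$, where $\omega_m=\omega_0+2m$ and $e_0$ is a positive constant (Section \ref{sec:lin}). The space $H^s$ is the domain of $L^{s/2}$. On the phase space $\cP=H^1\times L^2$ we use the norm
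\[
\|u\|^2=\|L^{1/2}u_1\|_{L^2}^2+\|u_2\|_{L^2}^2
\]
and the associated distance $d$. We write $\boldsymbol\phi=(\phi,\partial_t\phi)$.

\subsection{Statement of the main results}
For $0<\alpha<1/3$, the admissible frequencies form the set
\[
\mathcal W_\alpha=\big\{\omega\in\bR:\ |\omega l-\omega_j|\ge\alpha/l\ \text{ for all integers } l\ge1,\ j\ge0 \text{ with }\omega_j\ne l\big\}.
\]
The amplitude $\kappa_0>0$ is the one used in \cite{CS}, namely
\begin{equation}\label{eq:kappa}
\kappa_0^2e_0^2=\frac{8\omega_0^2}{3\,(We_0|e_0)}.
\end{equation}
We set $\omega_\epsilon=\sqrt{1+2\epsilon^2}$ and $\phi_\epsilon^{\rm lin}(t)=\kappa_0e_0\cos(\omega_0\omega_\epsilon t)$. Constants never depend on $\epsilon$.

\begin{theorem}[Existence of time-periodic solutions for KG and WM]\label{thm:1}
Consider either model, with any $\delta$ from the table. Let $0<\alpha<1/3$ and $s\ge2$. For small $\epsilon_0>0$, the set
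\[
\mathcal E_\alpha=\{\epsilon\in(0,\epsilon_0):\omega_\epsilon\in\mathcal W_\alpha\}
\]
is uncountable and accumulates at $0$, and for each $\epsilon\in\mathcal E_\alpha$ equation \eqref{eq:main} has a solution $\phi_\epsilon$ such that
\begin{enumerate}
\item $\phi_\epsilon$ has period $T_\epsilon=2\pi/\omega_\epsilon$, and $|T_\epsilon-2\pi|\le2\pi\epsilon^2$;
\item $\phi_\epsilon\in H^1([0,T_\epsilon];H^s)$;
\item $\sup_{t\in\bR}\|\boldsymbol\phi_\epsilon(t)-\boldsymbol\phi^{\rm lin}_\epsilon(t)\|\le C\epsilon^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Stability for KG over exponentially long times]\label{thm:2}
Consider the KG model with $2\le\delta\le9$, and let $\Gamma_\epsilon\subset\cP$ be the orbit of $\boldsymbol\phi_\epsilon$. There are $a,C,\rho_0>0$ such that, for all small $\epsilon\in\mathcal E_\alpha$, every solution of \eqref{eq:main} with $\rho:=d(\boldsymbol\phi(0),\Gamma_\epsilon)\le\rho_0$ satisfies
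\[
d(\boldsymbol\phi(t),\Gamma_\epsilon)\le C(\rho+\epsilon^2)\qquad\text{for }|t|\le e^{a/\epsilon^2}.
\]
\end{theorem}

\subsection{Remarks}
These statements contain Theorems 2.4 and 2.5 of \cite{CS}. There the linear profile carries an extra factor $\epsilon$, and the errors and perturbations have size $O(\epsilon^2)$. This is the scaling of the field $\epsilon\phi$, which solves \eqref{eq:main} with parameter $1$. For that field, Theorem \ref{thm:1} gives an error $O(\epsilon^3)$, and the stability statement is the case $\rho=O(\epsilon)$ of Theorem \ref{thm:2}. If one wants the factor $\epsilon$ both in the profile and in the equation, one takes the solutions $\epsilon\phi_{\epsilon^2}$ of \eqref{eq:main}, with $\epsilon^2\in\mathcal E_\alpha$, and again $\rho=O(\epsilon)$.

As in \cite{CS}, nothing is claimed about stability for WM, or for KG with $\delta\ge10$.

\subsection{Strategy of the proofs}
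Both theorems depend on one sequence $(\gamma_m)_{m\geq1}$, defined in \eqref{eq:gamma}. In the bifurcation equation, the linearization acts on the $m$-th mode as multiplication by $1-\gamma_m$. The same numbers are the coefficients in the quadratic part of a Lyapunov function. For existence, the symmetry $\phi(t+T_\epsilon/2\omega_0)=-\phi(t)$ leaves only the modes $m=0$ and $m\ge\omega_0$. For stability we need $\gamma_m<1$ for all $m\ge1$, and monotonicity reduces this to $m=1$.

\subsection{Organization of the paper}
Section \ref{sec:lin} describes the operator $L$, and Section \ref{sec:four} bounds $\gamma_m$. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:ex} and \ref{sec:stab}. The appendices prove two standard facts, on averaging and on the set $\mathcal W_\alpha$.

\section{The linear eigenvalue problems}\label{sec:lin}

We use the classical realization of Jacobi polynomials as spherical harmonics \cite{BM}. A local version of it is used for WM in \cite{CS}.

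Let $N=N_1+N_2-1$, so that $N=2\omega_0+1$ in both models. Write the points of $\bS^N\subset\bR^{N_1}\times\bR^{N_2}$ as $(\sin x\,\xi,\cos x\,\eta)$ with $|\xi|=|\eta|=1$. Functions of $x$ are then the functions on $\bS^N$ invariant under $O(N_1)\times O(N_2)$, and $z$ is smooth on $\bS^N$. On invariant functions, the surface measure is a multiple of $d\mu$ and
\[
L=-\Delta_{\bS^N}+\omega_0^2 .
\]
Hence $H^s$ is the invariant part of $H^s(\bS^N)$.

Invariant polynomials restrict to polynomials in $z$. So the invariant spherical harmonics have even degrees $2m$, and there is one for each $m$, up to a factor. It is a polynomial of degree $m$ in $z$, and its eigenvalue under $L$ is $2m(2m+2\omega_0)+\omega_0^2=\omega_m^2$. Thus the $e_m$ are the orthonormal polynomials in $z\in(0,1)$ for the measure
\[
d\mu=\tfrac12(1-z)^{N_1/2-1}z^{N_2/2-1}\,dz .
\]

\section{The Fourier coefficients}\label{sec:four}

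\subsection{Definition of the Fourier coefficients}
We only need the diagonal entries of $W$. Put
\begin{equation}\label{eq:gamma}
w_m=(We_m|e_m)>0,\qquad \gamma_m=2\,\frac{\omega_0^2}{\omega_m^2}\,\frac{w_m}{w_0}.
\end{equation}
In the notation of \cite{CS}, $C_{00mm}=e_0^2w_m$. Let $\bT=\bR/2\pi\mathbb Z$, and let $\Pi$ be the orthogonal projection of $L^2(\bT;L^2)$ onto the solutions of the linear equation, that is, onto the closed span of the functions $\cos(\omega_mt+\vartheta)e_m$.

\subsection{Vanishing Fourier coefficients}
The degree count in the next lemma is a case of a known selection rule \cite{Ya,CS}.

\begin{lemma}[Resonant interactions with the first mode]\label{lem:res}
In both models, for $m\ge1$ and $\vartheta\in\bR$,
\begin{align*}
\Pi\big[W\cos^3(\omega_0t)\,e_0\big]&=\tfrac34w_0\cos(\omega_0t)\,e_0,\\
\Pi\big[W\cos^2(\omega_0t)\cos(\omega_mt+\vartheta)\,e_m\big]&=\tfrac12w_m\cos(\omega_mt+\vartheta)\,e_m .
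\end{align*}
\end{lemma}

\begin{proof}
Since $W$ has degree $\omega_0-1$, we have $(We_m|e_k)=0$ whenever $|m-k|\ge\omega_0$. For any $m\ge0$,
\[
\cos^2(\omega_0t)\cos(\omega_mt+\vartheta)=\tfrac12\cos(\omega_mt+\vartheta)+\tfrac14\sum_\pm\cos((\omega_m\pm2\omega_0)t+\vartheta).
\]
The first term gives the coefficient $\frac12w_m$. The other two contribute along $e_k$ only if $|\omega_m\pm2\omega_0|=\omega_k$. If $\omega_m\pm2\omega_0=\omega_k$, then $|m-k|=\omega_0$ and the contribution vanishes. If $2\omega_0-\omega_m=\omega_k$, then $m=k=0$, which gives the extra $\frac14w_0$ in the first formula.
\end{proof}

\subsection{Non-vanishing Fourier coefficients}

\begin{prop}[Uniform estimates for $\gamma_m$]\label{prop:gamma}
\leavevmode
\begin{enumerate}
\item[(i)] In both models and for every $\delta$, $\ \sup_{m\ge\omega_0}\gamma_m<1$.
\item[(ii)] For KG with $2\le\delta\le9$, $\ \sup_{m\ge1}\gamma_m=\gamma_1<1$.
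\end{enumerate}
\end{prop}

\begin{proof}[Proof of (i)]
If $m\ge\omega_0$, then $\omega_m\ge3\omega_0$. Also $w_m\le\max W$. So it suffices to show that
\[
\frac{\max W}{w_0}<\frac92 .
\]
Note that $w_0$ is the mean of $W$ for the probability measure $e_0^2\,d\mu$.

For KG, $\max W=1$ and $z$ has mean $\frac{2\delta-1}{2\delta+2}$. Jensen's inequality gives
\[
\frac1{w_0}\le\Big(1+\frac3{2\delta-1}\Big)^{\delta-1}<e^{3/2}<\frac92 .
\]

For WM, in terms of the Beta function,
\[
w_0=\frac{B(2\delta,4)}{B(\delta+1,2)}=\frac{3(\delta+2)}{2\delta(2\delta+1)(2\delta+3)}\ge\frac3{8(\delta+1)^2}.
\]
If $\delta=1$, then $\max W/w_0=10/3$. If $\delta\ge2$, the maximum is attained at $z=2/(\delta+1)$, and Bernoulli's inequality gives
\[
\max W=\frac4{(\delta+1)^2}\Big(1+\frac2{\delta-1}\Big)^{1-\delta}\le\frac4{3(\delta+1)^2}.
\]
Hence $\max W/w_0\le32/9$.
\end{proof}

Part (i) is all that Theorem \ref{thm:1} requires. Part (ii) rests on the following lemma.

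\begin{lemma}[Monotonicity for KG]\label{lem:mono}
For KG and every $\delta\ge2$, we have $w_0\ge w_1\ge w_2\ge\cdots$.
\end{lemma}

\begin{proof}
Let $\lambda=\delta-1\ge1$ and $y=\sin x$, so that $d\mu=y^2(1-y^2)^{\lambda-1/2}dy$ and $W=(1-y^2)^\lambda$. Let $p_n$ be the orthonormal Gegenbauer polynomials for the weight $(1-y^2)^{\lambda-1/2}$ on $(-1,1)$. The odd polynomials $ye_m$ are orthonormal for this weight on $(0,1)$, so $ye_m=\pm\sqrt2\,p_{2m+1}$. Therefore $w_m=I_{2m+1}$, where
\[
I_n=[p_n^2],\qquad [F]:=\int_{-1}^1F(y)(1-y^2)^{2\lambda-1/2}\,dy .
\]
We show that $I_1\ge I_2\ge I_3\ge\cdots$, using the classical identities \cite[\S18.9]{DLMF}
\begin{align}
yp_n&=a_{n+1}p_{n+1}+a_np_{n-1},\label{eq:three}\\
(1-y^2)p_n'&=(n+2\lambda)a_np_{n-1}-na_{n+1}p_{n+1},\label{eq:der}
\end{align}
in which $a_0=0$ and
\[
a_n^2=\frac14\Big(1-\frac{\lambda(\lambda-1)}{(n+\lambda)(n+\lambda-1)}\Big),\qquad n\ge1 .
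\]
Apply \eqref{eq:der} to $p_n$ and $p_{n+1}$, and eliminate $p_{n-1}$ and $p_{n+2}$ by \eqref{eq:three}. This gives
\[
(1-y^2)(p_np_{n+1})'=(2\lambda-1)\,yp_np_{n+1}+2a_{n+1}\big((n+\lambda+1)p_n^2-(n+\lambda)p_{n+1}^2\big).
\]
Integration by parts shows that $[(1-y^2)F']=(4\lambda+1)[yF]$ for any polynomial $F$. So the numbers $J_n=a_{n+1}[yp_np_{n+1}]$ satisfy
\[
(\lambda+1)J_n=a_{n+1}^2\big((n+\lambda+1)I_n-(n+\lambda)I_{n+1}\big).
\]
On the other hand, multiplying \eqref{eq:three} by $a_{n+1}p_{n+1}-a_np_{n-1}$ gives
\[
J_n-J_{n-1}=a_{n+1}^2I_{n+1}-a_n^2I_{n-1}.
\]
Eliminating $J_n$ and $J_{n-1}$, we obtain for $n\ge1$
\begin{equation}\label{eq:rec}
(n+2\lambda+1)\,a_{n+1}^2\,(I_n-I_{n+1})=(n-1)\,a_n^2\,(I_{n-1}-I_n)+\lambda\,(a_{n+1}^2-a_n^2)\,I_n .
\end{equation}
The last term is non-negative, because $a_n^2$ is non-decreasing. The first term on the right vanishes for $n=1$. By induction, $I_n\ge I_{n+1}$ for all $n\ge1$.
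\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gamma}(ii)]
By Lemma \ref{lem:mono}, $\gamma_m\le\gamma_1$ for $m\ge1$. Under the probability measures $e_0^2\,d\mu$ and $w_0^{-1}We_0^2\,d\mu$, the variable $1-z$ has Beta distributions with parameters $(\frac32,\delta-\frac12)$ and $(\frac32,2\delta-\frac32)$. The respective means and variances are
\[
M=\frac3{2(\delta+1)},\quad V=\frac{3(2\delta-1)}{4(\delta+1)^2(\delta+2)},\qquad
M'=\frac3{4\delta},\quad V'=\frac{3(4\delta-3)}{16\delta^2(2\delta+1)}.
\]
Since $e_1^2=e_0^2(1-z-M)^2/V$, we find
\[
\frac{w_1}{w_0}=\frac{V'+(M-M')^2}{V}=\frac{(\delta+2)(5\delta^2-2\delta-1)}{2\delta(4\delta^2-1)},
\qquad
1-\gamma_1=\frac{\delta^2(10-\delta)-2}{(\delta+2)(4\delta^2-1)},
\]
in agreement with \cite{CS}. The last expression is positive for $2\le\delta\le9$.
\end{proof}

\section{Existence of time-periodic solutions}\label{sec:ex}

Fix an integer $k\ge s+N$. Let $X$ be the space of real functions $\phi(\tau,x)$ in $H^k(\bT\times\bS^N)$ that are invariant under $O(N_1)\times O(N_2)$ and satisfy
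\[
\phi(-\tau)=\phi(\tau),\qquad\phi(\tau+\pi/\omega_0)=-\phi(\tau).
\]
With the norm $\|(-\partial_\tau^2+L)^{k/2}\phi\|_{L^2}$, it has the orthogonal basis
\[
\cos(l\tau)e_m,\qquad l\in\{\omega_0,3\omega_0,5\omega_0,\dots\},\quad m\ge0 .
\]
The subspace $\Pi X$ is spanned by the basis vectors with $l=\omega_m$. For these, either $m=0$ or $m\ge\omega_0$.

Since $k>(N+1)/2$, the space $H^k(\bT\times\bS^N)$ is an algebra, and composition with a smooth function is bounded and Lipschitz on its bounded sets \cite[Ch.~13, \S3]{Ta}. As $W\phi^3$ and $E(\phi)$ are odd in $\phi$, they define maps $X\to X$ that are bounded and Lipschitz on bounded sets, uniformly for $\epsilon\le1$.

Let $\phi_0=\kappa_0e_0\cos(\omega_0\tau)$, and define a bounded operator on $X$ by
\[
Kv=\tfrac32L^{-1}\Pi(W\phi_0^2v)=\frac{4\omega_0^2}{w_0}\,L^{-1}\Pi\big(W\cos^2(\omega_0\tau)v\big).
\]
The second equality is \eqref{eq:kappa}.

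\begin{lemma}[Non-degeneracy]\label{lem:nd}
We have $K\phi_0=3\phi_0$, and $I-K$ has a bounded inverse on $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:res}, $K$ is diagonal on $\Pi X$. Its eigenvalue is $3$ for $m=0$ and $\gamma_m$ for the other modes of $\Pi X$, all of which have $m\ge\omega_0$. By Proposition \ref{prop:gamma}(i), $I-K$ has a bounded inverse $A$ on $\Pi X$. Since $K$ maps $X$ into $\Pi X$, the operator $I+AK$ is the inverse on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The claims about $\mathcal E_\alpha$ follow from Lemma \ref{lem:dio}. Let $\epsilon\in\mathcal E_\alpha$. In the time variable $\tau=\omega_\epsilon t$, equation \eqref{eq:main} becomes
\[
D\phi=-\epsilon^2\big(W\phi^3-\epsilon^2E(\phi)\big),\qquad D=\omega_\epsilon^2\partial_\tau^2+L .
\]
On $\Pi X$ we have $D=-2\epsilon^2L$. On the other basis vectors, $D$ has eigenvalues of modulus
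\[
|\omega_m-\omega_\epsilon l|\,(\omega_m+\omega_\epsilon l)\ge\frac\alpha l\cdot l=\alpha .
\]
So $D^{-1}(I-\Pi)$ has norm at most $1/\alpha$ on $X$, and the equation is equivalent to
\[
\phi=\tfrac12L^{-1}\Pi(W\phi^3)+\epsilon^2R_\epsilon(\phi),
\]
where
\[
R_\epsilon(\phi)=-\tfrac12L^{-1}\Pi E(\phi)-D^{-1}(I-\Pi)\big(W\phi^3-\epsilon^2E(\phi)\big).
\]
The map $R_\epsilon$ is bounded and Lipschitz on bounded sets of $X$, uniformly in $\epsilon\in\mathcal E_\alpha$.

Put $\phi=\phi_0+v$. Since $\frac12L^{-1}\Pi(W\phi_0^3)=\frac13K\phi_0=\phi_0$, we have to solve
\[
v=(I-K)^{-1}\Big(\tfrac12L^{-1}\Pi\big(3W\phi_0v^2+Wv^3\big)+\epsilon^2R_\epsilon(\phi_0+v)\Big).
\]
On the ball $\|v\|_X\le r\le1$, the right-hand side has norm at most $C_0(r^2+\epsilon^2)$ and Lipschitz constant at most $C_0(r+\epsilon^2)$. For $r=2C_0\epsilon^2$ and small $\epsilon$, it is a contraction of this ball.

Let $v$ be the fixed point and set $\phi_\epsilon(t)=(\phi_0+v)(\omega_\epsilon t)$. Property (1) is clear. Properties (2) and (3) follow from $\|v\|_X\le2C_0\epsilon^2$ and the embedding $X\subset H^1(\bT;H^s)\cap C^1(\bT;H^1)$.
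\end{proof}

\section{Stability over exponentially long times}\label{sec:stab}

We now consider KG with $2\le\delta\le9$. Equation \eqref{eq:main} is the Hamiltonian system on $\cP$ with Hamiltonian $h+\epsilon^2f$ and symplectic form $\Omega$, where
\[
h(u)=\tfrac12\|u\|^2,\qquad f(u)=\tfrac14\int Wu_1^4\,d\mu,\qquad\Omega(u,v)=(u_1|v_2)-(u_2|v_1).
\]
The vector field $X_F$ of a function $F$ is defined by $\Omega(X_F,\cdot)=dF$. In particular $X_f=(0,-Wu_1^3)$. Since $L\ge1$, we have $\|dF\|\le\|X_F\|$.

The flow $\Phi^t$ of $h$ is linear, isometric and $2\pi$-periodic. We call $F$ \emph{invariant} if $F\circ\Phi^t=F$ for all $t$, and we write
\[
\langle F\rangle=\frac1{2\pi}\int_0^{2\pi}F\circ\Phi^t\,dt .
\]
Let $\Gamma$ be the orbit of $(\kappa_0e_0,0)$ under $\Phi^t$. On $\Gamma$, the function $h$ takes the value $h_*=\frac12\omega_0^2\kappa_0^2$.

\begin{lemma}[Hardy-Sobolev inequality]\label{lem:hardy}
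For real or complex $\phi$, $\ \|W\phi^3\|_{L^2}\le C\|\phi\|_{H^1}^3$.
\end{lemma}

\begin{proof}
By density we may take $\phi$ to be a polynomial in $z$. The function $\varphi=\sqrt\varrho\,\phi$ vanishes at $x=0$ and $x=\pi/2$, and
\[
\|L^{1/2}\phi\|_{L^2}^2=\int_0^{\pi/2}\Big(|\varphi'|^2+\frac{(\delta-1)(\delta-2)}{\cos^2x}|\varphi|^2\Big)dx\ \ge\ \int_0^{\pi/2}|\varphi'|^2dx=:Q .
\]
We have $|\varphi(x)|^2\le xQ$ and $\sin x\ge2x/\pi$. By Hardy's inequality,
\[
\|W\phi^3\|_{L^2}^2=\int_0^{\pi/2}\frac{|\varphi|^6}{\sin^4x}\,dx\le\Big(\frac\pi2\Big)^4Q^2\int_0^{\pi/2}\frac{|\varphi|^2}{x^2}\,dx\le4\Big(\frac\pi2\Big)^4Q^3.\qedhere
\]
\end{proof}

By H\"older's inequality, $X_f$ is therefore a bounded cubic polynomial on $\cP$. Since $h+\epsilon^2f\ge h$ is conserved, solutions exist for all time.

\begin{lemma}[Coercivity]\label{lem:coer}
Let
\[
\Lambda=\frac{h^2}{2h_*}-\langle f\rangle+(h-h_*)^2 .
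\]
There are $d_0,C>0$ such that $C^{-1}d(u,\Gamma)^2\le\Lambda(u)\le C\,d(u,\Gamma)^2$ whenever $d(u,\Gamma)\le d_0$.
\end{lemma}

\begin{proof}
Both $\Lambda$ and $d=d(\cdot,\Gamma)$ are invariant. So we may assume that $u=(Ae_0,0)+v$, where $A\ge0$ and $v$ has no component along $e_0$. The first component of $\Phi^tu$ is $p+q$, where
\[
p=A\cos(\omega_0t)e_0,\qquad q=\sum_{m\ge1}A_m\cos(\omega_mt+\vartheta_m)e_m .
\]
In this notation,
\[
\|v\|^2=\sum_{m\ge1}\omega_m^2A_m^2,\qquad d^2=\omega_0^2(A-\kappa_0)^2+\|v\|^2,\qquad 2h=\omega_0^2A^2+\|v\|^2 .
\]

Expand $(p+q)^4$ in $\langle f\rangle$. The terms $pq^3$ and $q^4$ contribute $O(d^3)$, by Lemma \ref{lem:hardy}. Since $\Pi p=p$ and $\Pi q=q$, Lemma \ref{lem:res} evaluates the others, and the term $p^3q$ contributes zero. Using \eqref{eq:kappa} and \eqref{eq:gamma}, we get
\begin{align*}
\langle f\rangle(u)&=\frac3{32}e_0^2w_0A^4+\frac38e_0^2A^2\sum_{m\ge1}w_mA_m^2+O(d^3)\\
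&=\frac{\omega_0^2A^4}{4\kappa_0^2}+\frac{A^2}{2\kappa_0^2}\sum_{m\ge1}\gamma_m\omega_m^2A_m^2+O(d^3).
\end{align*}
Moreover,
\[
\frac{h^2}{2h_*}=\frac{\omega_0^2A^4}{4\kappa_0^2}+\frac{A^2}{2\kappa_0^2}\|v\|^2+O(d^4),\qquad h-h_*=\omega_0^2\kappa_0(A-\kappa_0)+O(d^2).
\]
As $A=\kappa_0+O(d)$, it follows that
\[
\Lambda(u)=\frac12\sum_{m\ge1}(1-\gamma_m)\,\omega_m^2A_m^2+\omega_0^4\kappa_0^2(A-\kappa_0)^2+O(d^3).
\]
Proposition \ref{prop:gamma}(ii) gives $0<1-\gamma_1\le1-\gamma_m\le1$, and the lemma follows.
\end{proof}

To avoid unbounded operators, we perform the averaging in the space $\cP_n\subset\cP$ of pairs in the span of $e_0,\dots,e_n$. Let $P_n$ be the orthogonal projection onto $\cP_n$, and let $B_r$ be the open ball of radius $r$ about $0$ in its complexification. For $F$ holomorphic on $B_r$, put $|F|_r=\sup_{B_r}\|X_F\|$. On $\cP_n$ the vector field of $f$ is $P_nX_f$, so $|f|_r\le Cr^3$ uniformly in $n$. The next lemma is proved in Appendix \ref{app:av}.

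\begin{lemma}[Exponential averaging]\label{lem:av}
Let $r>0$. There are $a,C,\epsilon_1>0$, independent of $n$, with the following property. For $\epsilon<\epsilon_1$ there is a holomorphic symplectic map $T$ on $B_r$, real at real points, such that $\|T(v)-v\|\le C\epsilon^2$ and
\[
(h+\epsilon^2f)\circ T=h+\epsilon^2Z+R,
\]
where $Z$ is invariant, $|Z-\langle f\rangle|_r\le C\epsilon^2$ and $|R|_r\le C\epsilon^4e^{-a/\epsilon^2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Theorem \ref{thm:1}(3), the Hausdorff distance between $\Gamma_\epsilon$ and $\Gamma$ is $O(\epsilon^2)$. It therefore suffices to prove the theorem with $\Gamma$ in place of $\Gamma_\epsilon$.

First let $u(t)$ be a solution of the truncated system on $\cP_n$, with $d(u(0),\Gamma)\le\rho\le\rho_0$ and $\rho_0<d_0$. Apply Lemma \ref{lem:av} with $r=\omega_0\kappa_0+d_0+1$. Brouwer's theorem, applied to $v\mapsto u(0)+v-T(v)$ on the closed real ball of radius $C\epsilon^2$ about $u(0)$, gives a real point $v(0)$ with $T(v(0))=u(0)$. Let $v(t)$ be its trajectory under $h+\epsilon^2Z+R$, and put $d(t)=d(v(t),\Gamma)$. Then $d(0)\le\rho+C\epsilon^2$, and $u(t)=T(v(t))$ as long as $d(t)\le d_0$.

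Since $Z$ is invariant, both $h$ and $Z$ Poisson commute with $h+\epsilon^2Z$. So does
\[
\widetilde\Lambda=\frac{h^2}{2h_*}-Z+(h-h_*)^2=\Lambda-(Z-\langle f\rangle).
\]
The derivative of $\widetilde\Lambda$ along $v(t)$ is thus $d\widetilde\Lambda(X_R)=O(\epsilon^4e^{-a/\epsilon^2})$. The function $Z-\langle f\rangle$ is $C\epsilon^2$-Lipschitz, and it is constant on $\Gamma$ by invariance. Hence, for $|t|\le e^{a/\epsilon^2}$ and as long as $d(t)\le d_0$,
\[
\Lambda(v(t))\le\Lambda(v(0))+C\epsilon^2\big(d(0)+d(t)\big)+C\epsilon^4 .
\]
Lemma \ref{lem:coer} turns this into $d(t)\le C(d(0)+\epsilon^2)$. If $\rho_0$ and $\epsilon$ are small, then $d(t)$ cannot reach $d_0$ in this time interval. We conclude that
\begin{equation}\label{eq:final}
d(u(t),\Gamma)\le C(\rho+\epsilon^2)\qquad\text{for }|t|\le e^{a/\epsilon^2},
\end{equation}
with constants independent of $n$.

Now let $u$ solve the full equation, and let $u^n$ be the truncated solution with data $P_nu(0)$. Since $\Gamma\subset\cP_n$, we have $d(u^n(0),\Gamma)\le d(u(0),\Gamma)$, so \eqref{eq:final} applies to $u^n$. By Duhamel's formula,
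\[
P_nu(t)-u^n(t)=\epsilon^2\int_0^t\Phi^{t-t'}P_n\big(X_f(u(t'))-X_f(u^n(t'))\big)\,dt' .
\]
The map $X_f$ is Lipschitz on bounded sets, and $P_nu\to u$ uniformly on compact time intervals. Gronwall's inequality gives $u^n(t)\to u(t)$, so \eqref{eq:final} holds for $u$.
\end{proof}

\appendix

\section{Exponential averaging}\label{app:av}

We prove Lemma \ref{lem:av} by the iteration of \cite{Ne}. All functions below are holomorphic and real at real points.

\subsection{One step}
Let $0<\sigma<r'$, and suppose that $|\chi|_{r'}\le\sigma/4$. For $0\le\theta\le1$, the flow $S^\theta$ of $X_\chi$ is defined on $B_{r'-\sigma/2}$ and moves points by at most $|\chi|_{r'}$. By Cauchy's estimate, $\|DS^\theta-I\|\le2|\chi|_{r'}/\sigma\le\frac12$ on $B_{r'-\sigma}$, so that $\|(DS^\theta)^{-1}-I\|\le4|\chi|_{r'}/\sigma$ there. Similarly, $\|DX_F\|\le2|F|_{r'}/\sigma$ on $B_{r'-\sigma/2}$ for any $F$. Since $X_{F\circ S^\theta}=(DS^\theta)^{-1}X_F\circ S^\theta$, we obtain
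\begin{equation}\label{eq:lie}
|F\circ S^\theta-F|_{r'-\sigma}\le\frac6\sigma\,|\chi|_{r'}|F|_{r'} .
\end{equation}

Consider a Hamiltonian $H=h+Y+R$ on $B_{r'}$, with $Y$ invariant and $\pi|R|_{r'}\le\sigma/4$. Take
\[
\chi=\frac1{2\pi}\int_0^{2\pi}t\,R\circ\Phi^t\,dt .
\]
As $\Phi^t$ is a symplectic isometry, $|\chi|_{r'}\le\pi|R|_{r'}$ and $|\langle R\rangle|_{r'}\le|R|_{r'}$. Integration by parts in $t$ gives
\[
dh(X_\chi)=-d\chi(X_h)=\langle R\rangle-R=:Q .
\]
Hence $h\circ S^1=h+\int_0^1Q\circ S^\theta d\theta$, and $H\circ S^1=h+(Y+\langle R\rangle)+R'$ with
\[
R'=(Y+R)\circ S^1-(Y+R)+\int_0^1(Q\circ S^\theta-Q)\,d\theta .
\]
By \eqref{eq:lie},
\begin{equation}\label{eq:step}
|R'|_{r'-\sigma}\le\frac{6\pi}\sigma\big(|Y|_{r'}+3|R|_{r'}\big)|R|_{r'} .
\end{equation}

\subsection{The iteration}
Choose $C_1\ge|f|_{r+2}$ independent of $n$, and suppose that $\eta:=C_1\epsilon^2\le1/240$. Start on $B_{r+2}$ with $Y_0=0$ and $R_0=\epsilon^2f$. One step with $\sigma=1$ gives $Y_1=\epsilon^2\langle f\rangle$ and $|R_1|_{r+1}\le60\eta^2$.

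Now take $J=\lfloor1/(200\eta)\rfloor$ further steps with $\sigma=200\eta$. The radius stays at least $r$. We claim that, on the successive balls,
\[
|R_j|\le120\cdot2^{-j}\eta^2,\qquad|Y_j-Y_1|\le\sum_{1\le i<j}|R_i|\le120\eta^2 .
\]
Indeed, these bounds imply $\pi|R_j|\le\sigma/4$ and $|Y_j|+3|R_j|\le3\eta$. So the next step can be taken, and \eqref{eq:step} gives $|R_{j+1}|\le\frac{18\pi}{200}|R_j|\le\frac12|R_j|$.

Let $T$ be the composition of all the steps. It moves points by at most $\pi\sum_j|R_j|\le2\pi\eta$. The lemma holds with $Z=\epsilon^{-2}Y_{J+1}$, $R=R_{J+1}$ and $a=(\log2)/(200C_1)$. \qed

\section{The Diophantine frequencies}\label{app:dio}

The following fact goes back to \cite{BP}. We recall the standard continued fraction argument; see \cite{CF} for background.

\begin{lemma}[Abundance of frequencies]\label{lem:dio}
For $0<\alpha<1/3$ and every integer $n\ge1$, the set $\mathcal W_\alpha\cap(1,1+1/n)$ is uncountable.
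\end{lemma}

\begin{proof}
Let $\theta=[0;b_1,b_2,\dots]$, where $b_1=n$ and $b_2,b_3,\dots$ consists of blocks of at least $M$ ones, separated by pairs $2,2$. There are uncountably many such $\theta$, all in $(0,1/n)$. For $k\ge1$, the convergents $p_k/q_k$ satisfy
\[
\frac1{q_k|q_k\theta-p_k|}=[b_{k+1};b_{k+2},\dots]+[0;b_k,\dots,b_1].
\]
If $b_{k+1}=1$, the right-hand side is less than $3$. If $b_{k+1}=2$, then as $M\to\infty$ it tends uniformly to
\[
2+[0;1,1,\dots]+[0;2,1,1,\dots]=2+\frac{\sqrt5-1}2+\frac{3-\sqrt5}2=3 .
\]
So for large $M$ we have $q_k|q_k\theta-p_k|\ge\alpha$ for all $k\ge1$.

Suppose that $l|l\theta-p|<\alpha$ for some integers $l\ge1$ and $p\ne0$. The inequality persists when $p/l$ is put in lowest terms. By Legendre's theorem, $p/l$ is then a convergent $p_k/q_k$, and $k\ge1$ because $p_0=0$. This is a contradiction. Taking $p=\omega_j-l$ shows that $1+\theta\in\mathcal W_\alpha$.
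\end{proof}

\end{document}
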